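\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools, hyperref}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\pet}{\operatorname{pet}}
\newcommand{\PET}{\operatorname{PET}}
\newcommand{\FPET}{\operatorname{FPET}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

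\begin{document}

\title{Fujita's spectrum conjectures for foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that pseudo-effective thresholds of log canonical foliations satisfy the ACC, and that their $k$-th iterated accumulation points are at most $r-k+1$. Here $r$ bounds the dimension of the rationally connected part of the foliation. The ambient dimension and the rank are arbitrary, and the leaves need not be algebraic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec: introduction}

All varieties are defined over $\Cc$. Fujita's spectrum conjectures describe how the pseudo-effective thresholds of polarized varieties of a fixed dimension are distributed. We study the same questions for foliations.

For a foliation $\Ff$ on a normal projective variety $X$, let $\rc(\Ff)$ be the largest dimension of a rationally connected subvariety which is tangent to $\Ff$ and passes through a very general point. It is at most the rank of $\Ff$. If $K_\Ff$ is $\Qq$-Cartier and $M$ is a nef and big Cartier divisor, let $\pet(K_\Ff;M)$ be the least $t\geq 0$ such that $K_\Ff+tM$ is pseudo-effective. We write $\lim^k S$ for the set of $k$-th iterated accumulation points of $S\subseteq\Rr$.

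\begin{theorem}\label{thm: foliation}
Fix a positive integer $r$. Let $S_r$ be the set of all $\pet(K_\Ff;M)$, where $\Ff$ is a log canonical foliation with $\rc(\Ff)\leq r$ on a normal projective variety of any dimension, and $M$ is a nef and big Cartier divisor. Then:
\begin{enumerate}
\item $S_r$ satisfies the ACC;
\item $\lim^k S_r\subseteq[0,r-k+1]$ for $1\leq k\leq r$;
\item for each $\delta>0$, only finitely many elements of $S_r\cap[\delta,\infty)$ come from canonical foliations.
\end{enumerate}
\end{theorem}

We deduce this from an exact description of the foliated spectrum. It allows a boundary, and it needs less than log canonicity, since no condition is placed on invariant divisors. The sets $\PET_{r,\epsilon}(I)$ for ordinary pairs and $\FPET_{r,\epsilon}(I)$ for foliated pairs are defined in \eqref{eq: PET} and \eqref{eq: FPET}.

\begin{theorem}\label{thm: main}
Let $r$ be a positive integer, let $\epsilon\in[0,1]$, and let $I\subseteq[0,1]$ contain $1-\epsilon$. Then
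\[
\FPET_{r,\epsilon}(I)=\PET_{r,\epsilon}(I).
\]
Moreover, this set has the following properties.
\begin{enumerate}
\item It is ACC if $I$ is DCC.
\item If $I$ has no accumulation point other than $1$, its $k$-th iterated accumulation points are at most $r-k+1$ for $1\leq k\leq r$.
\item If $\epsilon>0$ and $I$ is finite, it meets $[\delta,\infty)$ in a finite set for each $\delta>0$.
\end{enumerate}
\end{theorem}

The index of a Fano foliation is the largest $\iota$ such that $-K_\Ff\equiv \iota H$ for an ample Cartier divisor $H$. It equals $\pet(K_\Ff;H)$, so we obtain the following.

\begin{corollary}\label{cor: index}
The indices of log canonical Fano foliations of bounded rank, on varieties of all dimensions, satisfy the ACC.
\end{corollary}

The bound in Theorem \ref{thm: main}(2) is attained (Example \ref{eg: sharp}). Some hypothesis on singularities is necessary, even when $X$ is smooth and $\Ff$ has rank one. Without one, every rational number in $(0,\frac12)$ is a threshold in dimension three, and irrational thresholds occur in dimension four (Example \ref{eg: non lc}).

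\medskip

Let us recall the background. Fujita posed his conjectures in \cite{Fuj92, Fuj96}. For varieties, the finiteness and ACC statements were proved by Di Cerbo \cite{DiC16, DiC17} and extended to singular pairs by Han and Li \cite{HL17}. Iterated accumulation points were studied in \cite{HL18}, and Li \cite{Li18} bounded them by $n-k+1$ for ample divisors on $n$-dimensional pairs. Taking $\Ff=T_X$ in Theorem \ref{thm: main} gives Li's bound with $n$ replaced by the dimension of the fibers of the maximal rationally connected fibration. We do not address Fujita's sharper prediction $n-k$ for reduced boundaries. By the equality in Theorem \ref{thm: main}, any bound for pairs with nef and big polarizations passes to foliations.

For foliations, the closest earlier results we know concern log canonical thresholds, in dimension at most three \cite{Che22} or under algebraic integrability \cite{DLM23}, and upper bounds for the index in terms of the algebraic rank \cite{AD19}.

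\medskip

The proofs for varieties run a minimal model program. Our proof uses no minimal model program for $\Ff$ and no resolution of its singularities. We show that the threshold of $\Ff$ equals the threshold of a single log smooth pair, namely a very general rationally connected leaf with a suitable boundary (Proposition \ref{prop: reduction}). The discrepancies of $\Ff$ lie in no fixed set, but the boundary can be chosen independently of them.

The tools are the algebraicity theorem of Campana and P\u{a}un \cite{CP19} and Nakayama's subadditivity, which was applied to thresholds in \cite{Li18}. Log leaves were introduced by Araujo and Druel \cite{AD13}. The idea of combining algebraicity with positivity of relative canonical divisors comes from \cite{CP19, Dru17, AD19}.

\medskip

Section \ref{sec: preliminaries} contains the definitions and the results we quote. Section \ref{sec: proofs} contains the proofs and the examples.

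\section{Preliminaries}\label{sec: preliminaries}

\subsection{Thresholds of pairs.}

A subset of $\Rr$ is ACC (resp.\ DCC) if it contains no infinite strictly increasing (resp.\ strictly decreasing) sequence.

\begin{definition}
Let $D$ be an $\Rr$-Cartier divisor and $M$ a big Cartier divisor on a normal projective variety. We put
\[
\pet(D;M)\coloneqq\inf\{t\geq 0\mid D+tM\text{ is pseudo-effective}\}.
\]
\end{definition}

A pair is $\epsilon$-lc if every prime divisor on or over it has log discrepancy at least $\epsilon$. Thus $0$-lc means lc. We write $B\in I$ when the nonzero coefficients of $B$ lie in $I$, and set
\begin{equation}\label{eq: PET}
\begin{split}
\PET_{r,\epsilon}(I)\coloneqq\{\pet(K_V+B;M)\mid{}&(V,B)\text{ is projective and $\epsilon$-lc},\ \dim V=r,\\
&B\in I,\ M\text{ is nef, big and Cartier}\}.
\end{split}
\end{equation}
Taking products with a polarized elliptic curve shows that
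\begin{equation}\label{eq: monotone}
\PET_{j,\epsilon}(I)\subseteq\PET_{r,\epsilon}(I)\qquad\text{for }0\leq j\leq r,
\end{equation}
where $\PET_{0,\epsilon}(I)=\{0\}$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{HL17}}]\label{thm: HL ACC}
If $I$ is DCC, then $\PET_{r,0}(I)$ is ACC. If $I$ is finite and $\epsilon,\delta>0$, then $\PET_{r,\epsilon}(I)\cap[\delta,\infty)$ is finite.
\end{theorem}

Han and Li describe accumulation points by generalized klt pairs. We state the part of their result that we need, written on a resolution.

\begin{theorem}[{\cite[Theorem 1.2]{HL18}}]\label{thm: HL accumulation}
Let $I\subseteq[0,1]$ contain $0$ and $1$, be closed under those sums which are at most $1$, and have no accumulation point other than $1$. Let $1\leq k\leq r$, and let $c\in\lim^k\PET_{r,0}(I)$ with $c>1$. Then there exist a normal projective variety $W'$ of Picard number one with $1\leq\dim W'\leq r-k$, a resolution $g:W\to W'$, a nef Cartier divisor $M\not\equiv0$ on $W$, and an $\Rr$-divisor $B$ on $W$ with simple normal crossing support, such that
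\begin{enumerate}
\item $g_*M$ is $\Qq$-Cartier and $g_*B\geq0$;
\item all coefficients of $B$ are less than $1$;
\item $K_W+B+cM\equiv0$.
\end{enumerate}
These properties are kept on higher log resolutions, with $M$ replaced by its pullback and $B$ by its crepant pullback.
\end{theorem}

\subsection{Foliated pairs.}

A foliation on a normal variety $X$ is a saturated subsheaf $\Ff\subseteq T_X$ closed under the Lie bracket. Its canonical divisor is given by $\Oo_X(-K_\Ff)\simeq\det\Ff$. A prime divisor is \emph{invariant} if the local sections of $\Ff$ are tangent to it at its general point.

A \emph{foliated pair} $(X,\Ff,\Delta)$ consists of a normal projective variety, a foliation on it, and an $\Rr$-divisor $\Delta\geq0$ such that $K_\Ff+\Delta$ is $\Rr$-Cartier. For a projective birational morphism $\pi:Y\to X$ with $Y$ normal, let $\Ff_Y$ be the induced foliation and write
\begin{equation}\label{eq: crepant}
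K_{\Ff_Y}+\Delta_Y=\pi^*(K_\Ff+\Delta),\qquad \pi_*\Delta_Y=\Delta.
\end{equation}

\begin{definition}\label{def: weakly lc}
The foliated pair is \emph{weakly $\epsilon$-lc} if $\mult_E\Delta_Y\leq1-\epsilon$ for every such $Y$ and every \emph{non-invariant} prime divisor $E\subset Y$.
\end{definition}

Recall that a foliated pair is log canonical if $\mult_E\Delta_Y\leq1$ for non-invariant $E$ and $\mult_E\Delta_Y\leq0$ for invariant $E$. A foliation is canonical if $\Delta_Y\leq0$ for all $Y$, where $\Delta=0$. Hence log canonical implies weakly $0$-lc, and canonical implies weakly $1$-lc. The converses fail: for the foliation on $\Cc^2$ defined by $d(y^2-x^3)$, all exceptional divisors are invariant, but the foliation is not log canonical.

Define
\begin{equation}\label{eq: FPET}
\FPET_{r,\epsilon}(I)\coloneqq\{\pet(K_\Ff+\Delta;M)\},
\end{equation}
where $(X,\Ff,\Delta)$ runs over weakly $\epsilon$-lc foliated pairs with $\rc(\Ff)\leq r$ such that the non-invariant components of $\Delta$ have coefficients in $I$, and $M$ runs over nef and big Cartier divisors on $X$.

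\subsection{The rationally connected part of a foliation.}

\begin{theorem}[{\cite[Theorem 1.1]{CP19}}]\label{thm: CP}
Let $\Gg$ be a foliation on a smooth projective variety $Z$. If $K_\Gg$ is not pseudo-effective, then a general point of $Z$ lies on a rational curve tangent to $\Gg$.
\end{theorem}

To obtain this form of the theorem, choose a movable curve class on which $K_\Gg$ is negative. The maximal destabilizing subsheaf of $\Gg$ for this class is a foliation of positive minimal slope. The cited result says that its leaves are algebraic and rationally connected.

The next lemma is standard.

\begin{lemma}\label{le: rc part}
Let $\Ff$ be a foliation on a normal projective variety $X$. There are a dominant rational map $X\dashrightarrow Z$, whose general fiber is rationally connected of dimension $\rc(\Ff)$, and a foliation $\Gg$ on $Z$ whose pullback is $\Ff$. Moreover, $K_\Gg$ is pseudo-effective on every smooth projective model of $Z$.
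\end{lemma}

\begin{proof}
By \cite[Section 2.3]{LPT18}, $\Ff$ is the pullback of a foliation $\Gg_0$ under a dominant map $X\dashrightarrow Z_0$ with irreducible general fiber, where no positive-dimensional subvariety through a very general point of $Z_0$ is tangent to $\Gg_0$. Let $X\dashrightarrow Z\dashrightarrow Z_0$ be the relative maximal rationally connected fibration \cite[IV.5]{Kol96}, and let $\Gg$ be the pullback of $\Gg_0$ to $Z$.

The general fiber of $Z\dashrightarrow Z_0$ is not uniruled by \cite{GHS03}. Any curve tangent to $\Gg$ through a very general point lies in such a fiber, so it is not rational. Thus the fibers of $X\dashrightarrow Z$ have dimension $\rc(\Ff)$, and Theorem \ref{thm: CP} gives the last assertion.
\end{proof}

\subsection{Positivity of relative canonical divisors.}

We use the following case of Nakayama's subadditivity. It is the case $Q=0$ of the inequality recalled in \cite[Section 2.4]{Li18}.

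\begin{theorem}[{\cite[V, Theorem 4.1(1)]{Nak04}, \cite{Fuj20}}]\label{thm: Nakayama}
Let $f:Y\to Z$ be a surjective morphism of smooth projective varieties with connected fibers. Let $B\geq0$ be an $\Rr$-divisor such that $(Y,B)$ is lc over a dense open subset of $Z$, and let $N$ be a nef $\Rr$-divisor. If $K_Y+B+N$ is pseudo-effective on a very general fiber, then $K_{Y/Z}+B+N$ is pseudo-effective.
\end{theorem}

\section{Proofs of Theorems}\label{sec: proofs}

We begin by choosing a model. Let $(X,\Ff,\Delta)$ be a foliated pair, with $X\dashrightarrow Z$ and $\Gg$ as in Lemma \ref{le: rc part}.

By flattening, there are a projective birational morphism $X_1\to X$ and a smooth projective model $Z_1$ of $Z$ such that $X_1\to Z_1$ is flat. Every prime divisor $D$ of $X$ then dominates either $Z_1$ or a prime divisor $P\subset Z_1$. In the second case, let $m_D$ be the multiplicity of $D$ in the pullback of $P$. Only finitely many $D$ have $m_D>1$. We take $Z\to Z_1$ to be a log resolution of the union of their images.

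Let $\pi:Y\to X$ be a log resolution of $(X,\Delta)$ such that $f:Y\to Z$ is a morphism. We impose nothing on the singularities of $\Ff_Y$. A prime divisor of $Y$ is called horizontal if it dominates $Z$, and vertical otherwise. By construction:
\begin{enumerate}
\item[(a)] each vertical prime divisor $D$ which is not $\pi$-exceptional dominates a prime divisor $P\subset Z$, and $\mult_Df^*P=m_D$;
\item[(b)] the divisors $P$ that arise with $m_D>1$ form a simple normal crossing divisor.
\end{enumerate}
Put $R=\sum(m_D-1)D$, summed over the divisors in (a). Let $V$ be a very general fiber of $f$. It is smooth and projective of dimension $\rc(\Ff)$.

\begin{lemma}\label{le: canonical class}
There are a divisor $Q\geq0$ and a $\pi$-exceptional divisor $G$, of arbitrary sign, such that
\[
K_{\Ff_Y}\sim K_{Y/Z}-R+f^*K_\Gg+Q+G.
\]
Moreover, $K_{\Ff_Y}|_V\sim K_V$.
\end{lemma}

\begin{proof}
For the first statement we may remove from $Y$ the $\pi$-exceptional divisors and any closed set of codimension at least two. The sheaf $\Gg$ is a subbundle of $T_Z$ outside a set of codimension at least two. So by (a) we may assume that $f^*\Gg$ is a subbundle of $f^*T_Z$.

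Let $\Hh$ be the kernel of $df:T_Y\to f^*T_Z$. At a general point of a divisor $D$ as in (a), there are analytic coordinates in which $f=(y_1^{m_D},y_2,\dots,y_{\dim Z})$. Thus the cokernel of $df$ has length $m_D-1$ along $D$, and taking determinants gives
\[
K_\Hh\sim K_{Y/Z}-R.
\]
As $\Ff_Y$ is the pullback of $\Gg$, there is an exact sequence
\[
0\to\Hh\to\Ff_Y\to f^*\Gg
\]
whose last map is generically surjective. If $Q\geq0$ is the divisor of its cokernel, then $K_{\Ff_Y}\sim K_\Hh+f^*K_\Gg+Q$. This proves the first statement.

Over the dense open subset of $Z$ where $f$ is smooth and $\Gg$ is a subbundle, we have $\Hh=T_{Y/Z}$ and the last map is surjective. This holds along the whole of each fiber, and gives the second statement.
\end{proof}

The next proposition needs no assumption on singularities. Its proof removes $R$ by the usual covering trick (compare \cite{CP19, Dru17}).

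\begin{proposition}\label{prop: lifting}
Let $B\geq0$ be an $\Rr$-divisor on $Y$ such that $\pi_*B\leq\Delta$ and $(Y,B)$ is lc over a dense open subset of $Z$. Let $N$ be a nef $\Rr$-Cartier divisor on $X$. If $K_V+(B+\pi^*N)|_V$ is pseudo-effective for very general $V$, then $K_\Ff+\Delta+N$ is pseudo-effective.
\end{proposition}

\begin{proof}
\noindent Step 1. Let $m$ be a common multiple of the $m_D$. By (b) and Kawamata's covering lemma \cite[Proposition 4.1.12]{Laz04}, there is a finite cover $\mu:Z'\to Z$, with $Z'$ smooth, whose ramification indices over the divisors in (b) are divisible by $m$. Let $Y'$ be a resolution of the main component of $Y\times_ZZ'$ which is an isomorphism over a dense open subset of $Z'$. Write $\nu:Y'\to Y$ and $f':Y'\to Z'$ for the two maps.

The very general fibers of $f'$ and $f$ are the same. By Theorem \ref{thm: Nakayama},
\begin{equation}\label{eq: upstairs}
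K_{Y'/Z'}+\nu^*(B+\pi^*N)\quad\text{is pseudo-effective.}
\end{equation}

\medskip

\noindent Step 2. We represent $K_{Y'/Z'}-\nu^*K_{Y/Z}$ by the divisor $\operatorname{Ram}(\nu)-f'^*\operatorname{Ram}(\mu)$. Let $D'\subset Y'$ be a prime divisor dominating a prime divisor $D\subset Y$ which is not $\pi$-exceptional. We claim that $D'$ has the same coefficient in this divisor as in $-\nu^*R$.

If $D$ is horizontal, both coefficients are zero. Otherwise $D'$ dominates a prime divisor $P'\subset Z'$. Let $e$ be the ramification index of $\mu$ along $P'$, so that $m_D$ divides $e$. By Abhyankar's lemma, $\nu$ has ramification index $e/m_D$ along $D'$, and $\mult_{D'}f'^*P'=1$. The coefficient in question is therefore
\[
\Big(\frac e{m_D}-1\Big)-(e-1)=-\frac e{m_D}(m_D-1),
\]
which proves the claim.

Push \eqref{eq: upstairs} forward by $\nu$ and divide by $\deg\nu$. We find that
\[
K_{Y/Z}-R+B+\pi^*N+G_1
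\]
is pseudo-effective for some $\pi$-exceptional $\Qq$-divisor $G_1$.

\medskip

\noindent Step 3. Add the divisor $f^*K_\Gg+Q$, which is pseudo-effective by Lemma \ref{le: rc part}. By Lemma \ref{le: canonical class}, $K_{\Ff_Y}+B+\pi^*N+G_1-G$ is pseudo-effective. Since $\pi_*B\leq\Delta$, it follows from \eqref{eq: crepant} that
\[
\pi^*(K_\Ff+\Delta+N)+G_2
\]
is pseudo-effective for some $\pi$-exceptional $G_2\geq0$.

Let $A$ be an ample $\Qq$-divisor on $X$. Then $\pi^*(K_\Ff+\Delta+N+A)+G_2$ is big, hence $\Rr$-linearly equivalent to an effective divisor. Pushing forward, the same holds for $K_\Ff+\Delta+N+A$. Letting $A$ tend to zero finishes the proof.
\end{proof}

Now suppose that $(X,\Ff,\Delta)$ is weakly $\epsilon$-lc. Define
\begin{equation}\label{eq: B}
B\coloneqq(\pi_*^{-1}\Delta)^{\rm hor}+(1-\epsilon)\sum E,
\end{equation}
where the first term is the horizontal part of $\pi_*^{-1}\Delta$, and $E$ runs over the horizontal $\pi$-exceptional prime divisors.

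\begin{proposition}\label{prop: reduction}
The pair $(V,B|_V)$ is log smooth, with coefficients in $[0,1-\epsilon]$. For every nef and big Cartier divisor $M$ on $X$,
\[
\pet(K_\Ff+\Delta;M)=\pet\big(K_V+B|_V;(\pi^*M)|_V\big).
\]
\end{proposition}

\begin{proof}
At a general point of a horizontal prime divisor, the divisor is transverse to the fiber of $f$. As the fibers are tangent to $\Ff_Y$, horizontal divisors are non-invariant. By Definition \ref{def: weakly lc}, all horizontal coefficients of $\Delta_Y$ are at most $1-\epsilon$. This gives the first assertion, and also
\begin{equation}\label{eq: compare}
\Delta_Y|_V\leq B|_V.
\end{equation}

We choose $V$ very general for all rational $t\geq0$ at once. In particular, $(\pi^*M)|_V$ is nef, big and Cartier. Fix such a $t$.

If $K_\Ff+\Delta+tM$ is pseudo-effective, then so is the restriction of its pullback to $V$. By \eqref{eq: crepant} and Lemma \ref{le: canonical class}, this restriction is $K_V+(\Delta_Y+t\pi^*M)|_V$. By \eqref{eq: compare}, $K_V+(B+t\pi^*M)|_V$ is pseudo-effective.

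Conversely, suppose that $K_V+(B+t\pi^*M)|_V$ is pseudo-effective. The pair $(Y,B)$ is lc and $\pi_*B\leq\Delta$. Proposition \ref{prop: lifting} with $N=tM$ shows that $K_\Ff+\Delta+tM$ is pseudo-effective.

The two conditions thus agree for every rational $t\geq0$, so the thresholds are equal.
\end{proof}

\begin{remark}
The proof uses the hypothesis on singularities only for horizontal divisors, that is, those which meet the general rationally connected leaf.
\end{remark}

Even when $M$ is ample, $(\pi^*M)|_V$ is usually only nef and big, so the bound of \cite{Li18} does not apply to it. We therefore bound the numbers in Theorem \ref{thm: HL accumulation} directly. As in \cite{Li18}, we follow Shokurov's idea \cite{Sho85} of counting the zeros of a Hilbert polynomial.

\begin{lemma}\label{le: index bound}
In the situation of Theorem \ref{thm: HL accumulation}, $c\leq\dim W+1$.
\end{lemma}

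\begin{proof}
Put $d=\dim W$ and $M'=g_*M$. By the negativity lemma, $g^*M'=M+E$ with $E\geq0$ and $g$-exceptional. Since $M$ is nef and $M\not\equiv0$, the class of $M'$ is pseudo-effective and nonzero. As $W'$ has Picard number one, $M'$ is ample. Passing to a higher resolution, we may assume that the supports of $B$ and $E$ together have simple normal crossings.

Suppose that $c>d+1$. Choose $0<\eta<c-d-1$, and put
\[
B_\eta=B-\eta E,\qquad A=-\lfloor B_\eta\rfloor.
\]
The coefficients of $B_\eta$ are less than $1$, and the non-exceptional ones are non-negative. Hence $A$ is effective and $g$-exceptional. For an integer $j$ we have
\[
A-jM\equiv K_W+\{B_\eta\}+(c-\eta-j)M+\eta\,g^*M'.
\]
When $0\leq j\leq d+1$, the sum of the last two terms is nef and big. Kawamata--Viehweg vanishing then gives
\[
\chi(W,A-jM)=h^0(W,A-jM).
\]
This number is positive for $j=0$. It is zero for $1\leq j\leq d+1$, because $g_*(A-jM)=-jM'$ is anti-ample. So $\chi(W,A-jM)$ is a nonzero polynomial in $j$ of degree at most $d$ with $d+1$ roots, which is impossible.
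\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
\noindent Step 1. We prove the equality of sets. Let $(X,\Ff,\Delta)$ and $M$ be as in \eqref{eq: FPET}. Horizontal components of $\Delta$ are non-invariant and $1-\epsilon\in I$, so the divisor \eqref{eq: B} satisfies $B|_V\in I$. A log smooth pair with coefficients at most $1-\epsilon$ is $\epsilon$-lc, and $\dim V\leq r$. Proposition \ref{prop: reduction} and \eqref{eq: monotone} give
\[
\pet(K_\Ff+\Delta;M)\in\PET_{r,\epsilon}(I).
\]
For the opposite inclusion, an $\epsilon$-lc pair $(V,B)$ of dimension $r$ gives the weakly $\epsilon$-lc foliated pair $(V,T_V,B)$, which has $\rc(T_V)\leq r$ and the same thresholds.

\medskip

\noindent Step 2. Statements (1) and (3) follow from Step 1 and Theorem \ref{thm: HL ACC}, since $\PET_{r,\epsilon}(I)\subseteq\PET_{r,0}(I)$.

\medskip

\noindent Step 3. For (2), add $0$ and $1$ to $I$, and let $a$ be its least positive element. If a sum of at least two positive elements of $I$ is at most $1$, then it has at most $1/a$ terms, all in the finite set $I\cap[a,1-a]$. So closing $I$ under such sums adds only finitely many elements, and we may assume that $I$ satisfies the hypotheses of Theorem \ref{thm: HL accumulation}.

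Let $c\in\lim^k\PET_{r,0}(I)$. If $c\leq1$, there is nothing to prove. Otherwise Lemma \ref{le: index bound} gives $c\leq r-k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: foliation}]
We have $S_r\subseteq\FPET_{r,0}(\{1\})$, which gives (1) and (2). The thresholds of canonical foliations lie in $\FPET_{r,1}(\{0\})$, which gives (3).
\end{proof}

We end with the two examples announced in the introduction.

\begin{example}\label{eg: sharp}
Let $I=\{1-\frac1l\mid l\geq1\}\cup\{1\}$. As in \cite{Li18}, take the coordinate hyperplanes $H_0,\dots,H_r$ of $\Pp^r$ with coefficients $1-\frac1{l_i}$, and let $M$ be a hyperplane. The threshold is $\sum_{i=0}^r\frac1{l_i}$. Keep $r-k+1$ of the $l_i$ equal to $1$, and let the others tend to infinity one after another. This shows that $r-k+1\in\lim^k\FPET_{r,0}(I)$.
\end{example}

\begin{example}\label{eg: non lc}
Let $S$ be a smooth projective variety, and let $A,H$ be Cartier divisors such that $A$ and $H-2A$ are ample. Put
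\[
\Ee=\Oo_S\oplus\Oo_S(-A)\oplus\Oo_S(-2A),\qquad p:X=\Pp(\Ee)\to S,
\]
and let $\xi$ be the tautological class, with $p_*\Oo_X(\xi)=\Ee$. Then $M=\xi+p^*H$ is ample.

Consider the map $\Ee\to\Ee(-A)$ which kills the first summand of $\Ee$ and identifies the second and third with the first and second summands of $\Ee(-A)$. On each fiber it is nilpotent with a single Jordan block. It therefore defines a section of $T_{X/S}\otimes p^*\Oo_S(-A)$ with exactly one zero on each fiber $\Pp^2$. The zero locus has codimension two, so we get a rank one foliation $\Ff$ with $K_\Ff=-p^*A$.

For positive integers $j$, the sheaf $p_*\Oo_X(j\xi)$ is a sum of line bundles $\Oo_S(-iA)$ with $i\geq0$, and $\Oo_S$ is one of them. It follows that $K_\Ff+tM$ is pseudo-effective if and only if $tH-A$ is. That is,
\[
\pet(K_\Ff;M)=\pet(-A;H).
\]

For $S=\Pp^1$ this equals $\deg A/\deg H$, which can be any rational number in $(0,\frac12)$.

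Next let $S$ be the square of an elliptic curve, with fibers $F_1,F_2$ and diagonal $\Gamma$. Take $A=F_1+F_2$ and $H=3F_1+2F_2+\Gamma$. Then $H-2A=F_1+\Gamma$ is ample, and
\[
(tH-A)^2=22t^2-14t+2.
\]
On an abelian surface the threshold is the larger root of this polynomial, which is $\frac{7+\sqrt5}{22}$.
\end{example}

\begin{thebibliography}{DLM23}

\bibitem[AD13]{AD13} C. Araujo and S. Druel, \emph{On Fano foliations}, Adv. Math. 238 (2013).

\bibitem[AD19]{AD19} C. Araujo and S. Druel, \emph{Characterization of generic projective space bundles and algebraicity of foliations}, Comment. Math. Helv. 94 (2019).

\bibitem[CP19]{CP19} F. Campana and M. P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019).

\bibitem[Che22]{Che22} Y.-A. Chen, \emph{ACC for foliated log canonical thresholds}, arXiv:2202.11346.

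\bibitem[DLM23]{DLM23} O. Das, J. Liu and R. Mascharak, \emph{ACC for lc thresholds for algebraically integrable foliations}, preprint, 2023.

\bibitem[DiC16]{DiC16} G. Di Cerbo, \emph{On Fujita's log spectrum conjecture}, Math. Ann. 366 (2016).

\bibitem[DiC17]{DiC17} G. Di Cerbo, \emph{On Fujita's spectrum conjecture}, Adv. Math. 311 (2017).

\bibitem[Dru17]{Dru17} S. Druel, \emph{On foliations with nef anti-canonical bundle}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem[Fuj20]{Fuj20} O. Fujino, \emph{Corrigendum to ``On subadditivity of the logarithmic Kodaira dimension''}, J. Math. Soc. Japan 72 (2020).

\bibitem[Fuj92]{Fuj92} T. Fujita, \emph{On Kodaira energy and adjoint reduction of polarized manifolds}, Manuscripta Math. 76 (1992).

\bibitem[Fuj96]{Fuj96} T. Fujita, \emph{On Kodaira energy of polarized log varieties}, J. Math. Soc. Japan 48 (1996).

\bibitem[GHS03]{GHS03} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

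\bibitem[HL17]{HL17} J. Han and Z. Li, \emph{On Fujita's conjecture for pseudo-effective thresholds}, arXiv:1705.08862.

\bibitem[HL18]{HL18} J. Han and Z. Li, \emph{On accumulation points of pseudo-effective thresholds}, arXiv:1812.04260.

\bibitem[Kol96]{Kol96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Li18]{Li18} Z. Li, \emph{Fujita's conjecture on iterated accumulation points of pseudo-effective thresholds}, arXiv:1812.04262.

\bibitem[LPT18]{LPT18} F. Loray, J. V. Pereira and F. Touzet, \emph{Singular foliations with trivial canonical class}, Invent. Math. 213 (2018).

\bibitem[Nak04]{Nak04} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem[Sho85]{Sho85} V. V. Shokurov, \emph{A nonvanishing theorem}, Izv. Akad. Nauk SSSR Ser. Mat. 49 (1985).

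\end{thebibliography}

\end{document}
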